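\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Volume growth for infinite graphs and translation surfaces by first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note goes back to an invariant studied by Manning \cite{manning}. For a point $x$ of a compact Riemannian manifold $M$, let $V(x,R)$ be the volume of the ball of radius $R$ about a lift of $x$ to the universal cover.

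\begin{definition}
The number $h=\lim_{R\to\infty}\frac1R\log V(x,R)$ is called the volume entropy of $M$.
\end{definition}

In negative curvature, Margulis \cite{margulis} sharpened this limit to $V(x,R)\sim Ce^{hR}$ with $C>0$. Lim \cite{lim} studied the volume entropy of finite metric graphs. Colognese and Pollicott \cite{CP} then proved Margulis' formula for a class of graphs with infinitely many edges (Theorem \ref{graph}) and for translation surfaces (Theorem \ref{surface}).

Their proof continues a Laplace transform meromorphically, by reducing an infinite matrix to a finite one. It locates the poles using the Perron--Frobenius theorem, perturbation theory and Wielandt's theorem, and ends with the Ikehara--Wiener theorem. The same scheme is used for finite graphs in \cite{parry,KSS} and is developed further in \cite{CP2,CaP}. Cantrell \cite{cantrell} has recently used trace class operators for related problems. There are also general counting theorems, which rest on complex transfer operators \cite{lalley,KK,PU}, on Perron--Frobenius theory for systems of renewal equations \cite{AR}, or on mixing of the geodesic flow \cite{ricks,link}.

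In this note we prove both theorems without matrices, complex variables or a Tauberian theorem. We cut each path at its visits to one fixed edge, which gives a single scalar equation for the counting function. The key point (Lemma \ref{gap}) is that the paths avoiding this edge grow at a strictly smaller rate, and this follows by comparison with geometric series. No renewal theorem is quoted: the proof for graphs needs only Fatou's lemma and the monotone and dominated convergence theorems. For surfaces we add Poincar\'e recurrence and the basic properties of geodesics in non-positive curvature. These replace the results of Masur, Dankwart and Masur--Smillie used in \cite{CP}.

The individual devices are classical. First returns are a standard tool for countable non-negative matrices \cite{VJ}, and Lemma \ref{gap} is a form of strong positive recurrence \cite{sarig}. Sections 4 and 5 adapt Feller's proof of the renewal theorem \cite[Chapter XI]{feller}, whose maximum argument goes back to Erd\H{o}s, Feller and Pollard \cite{EFP} (see also \cite{CD}). That proof becomes shorter here, because the measure is atomic and the counting function is monotone.

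\section{Infinite graphs}

Let $\cG$ be a connected oriented graph with finitely many vertices and a countable set $\cE$ of edges. An edge $e$ runs from a vertex $i(e)$ to a vertex $t(e)$ and has a length $\ell(e)>0$. We write $e\to e'$ when $t(e)=i(e')$.

A word $p=e_1\cdots e_n$ in the edges has length $\ell(p)=\sum_j\ell(e_j)$. It is a \emph{path} from $e_1$ to $e_n$ if $n\ge1$ and $e_1\to e_2\to\cdots\to e_n$. The path is \emph{closed} if also $e_n\to e_1$. For a vertex $x$, let $N_{\cG}(x,R)$ count the paths with $i(e_1)=x$ and $\ell(p)\le R$.

\begin{definition}
The volume entropy of $\cG$ is $\limsup_{R\to\infty}\frac1R\log N_{\cG}(x,R)$.
\end{definition}

\noindent{\bf Graph Hypotheses.} The assumptions are those of \cite{CP}.
\begin{enumerate}
\item[(H1)] The series $\sum_{e\in\cE}e^{-\sigma\ell(e)}$ converges for every $\sigma>0$.
\item[(H2)] There is a path from any edge to any other.
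\item[(H3)] The lengths of the closed paths do not all lie in $d\mathbb N$ for any $d>0$.
\end{enumerate}
By (H1), only finitely many edges have length at most $R$. Hence there is a shortest edge, and only finitely many words have length at most $R$.

\begin{thm}[Colognese--Pollicott]\label{graph}
Under (H1)--(H3), the volume entropy $h$ is positive, finite and independent of $x$, and $N_{\cG}(x,R)\sim Ce^{hR}$ as $R\to\infty$ for some $C=C(x)>0$.
\end{thm}

Paths and the three hypotheses make sense for any relation $\to$ on a countable set $\cE$ with positive lengths, and the proof never uses the vertices. We work in this generality, since it also covers translation surfaces. For $I,J\subset\cE$, let $N_{I,J}(R)$ count the paths of length at most $R$ with first edge in $I$ and last edge in $J$.

\begin{thm}\label{words}
Let $(\cE,\to,\ell)$ satisfy (H1)--(H3). There is $0<h<\infty$ such that, for all non-empty $I,J\subset\cE$, we have $N_{I,J}(R)\sim C_{I,J}\,e^{hR}$ for some $C_{I,J}>0$.
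\end{thm}

We find $h$ in Section 3, show in Section 4 that the normalised counting function varies slowly, and identify its limit in Section 5.

\section{First return loops}

Fix an edge $a$ once and for all.

\begin{definition}
Let $\cQ$ consist of the empty word and the paths which do not contain $a$. Let $\cC$ be the set of \emph{loops}, by which we mean closed paths of the form $aq$ with $q\in\cQ$.
\end{definition}

\begin{lemma}\label{dense}
The lengths of the loops generate a dense subgroup $\Lambda$ of $\mathbb R$. In particular, there are at least two loops.
\end{lemma}

\begin{proof}
A closed path containing $a$ is a cyclic permutation of a concatenation of loops, so its length is in $\Lambda$. If $c$ is any other closed path, (H2) gives a closed path $p$ which contains $a$ and has the same first edge as $c$. Then $cp$ is closed, so $\ell(c)=\ell(cp)-\ell(p)\in\Lambda$. By (H3) the group $\Lambda$ is not cyclic, so it is dense.
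\end{proof}

For a set $\cA$ of words and $\sigma\ge0$, put
\[
\eta_{\cA}(\sigma)=\sum_{p\in\cA}e^{-\sigma\ell(p)}\in[0,\infty].
\]
If this is finite, then $\eta_{\cA}$ is continuous on $[\sigma,\infty)$, and $\cA$ has at most $\eta_{\cA}(\sigma)e^{\sigma R}$ words of length at most $R$. For $F\subset\cE$, let $F^*$ be the set of all words in $F$, including the empty word. Then
\begin{equation}\label{geom}
\eta_F(\sigma)\le\tfrac12\quad\Longrightarrow\quad
\eta_{F^*}(\sigma)=\sum_{n\ge0}\eta_F(\sigma)^n\le2 .
\end{equation}

\begin{lemma}\label{gap}
There are $0<\tau<h<\infty$ such that $\eta_{\cC}(h)=1$ and $\eta_{\cC}(\tau)\le\eta_{\cQ}(\tau)<\infty$.
\end{lemma}

\begin{proof}
Let $h=\inf\{\sigma>0:\eta_{\cC}(\sigma)\le1\}$. For large $\sigma$ we have $\eta_{\cE}(\sigma)\le\frac12$ by (H1), and so $\eta_{\cC}(\sigma)\le\eta_{\cE^*}(\sigma)-1\le1$. Thus $h<\infty$. Monotone convergence gives $\eta_{\cC}(h)\le1$. Since $\eta_{\cC}(0)\ge2$, we have $h>0$.

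We first show that $\eta_{\cQ}(h)<\infty$. For edges $e,e'\ne a$, let $\cQ(e,e')$ be the set of paths in $\cQ$ from $e$ to $e'$. Using (H2), choose paths $aqe$ and $e'q'a$ with as few edges as possible, so that $q,q'\in\cQ$. The map $p\mapsto aqpq'$ injects $\cQ(e,e')$ into $\cC$ and adds a constant to the length. Hence $\eta_{\cQ(e,e')}(h)<\infty$. By (H1), we can split $\cE\setminus\{a\}$ into a finite set $K$ and a set $F$ with $\eta_F(h)\le\frac12$. A word in $\cQ$ either lies in $F^*$ or consists of a path between two edges of $K$ with a word of $F^*$ on each side. So \eqref{geom} gives
\[
\eta_{\cQ}(h)\le2+4\sum_{e,e'\in K}\eta_{\cQ(e,e')}(h)<\infty .
\]

Next we move to the left of $h$. Let $\cQ_n$ be the set of words in $\cQ$ with $n$ edges. As $\sum_n\eta_{\cQ_n}(h)$ converges, $\eta_{\cQ_n}(h)<1$ for some $n\ge1$. The function $\eta_{\cQ_n}\le\eta_{\cE}^{\,n}$ is finite, hence continuous, on $(0,\infty)$. So $\eta_{\cQ_n}(\tau)<1$ for some $0<\tau<h$. Cutting each word of $\cQ$ into blocks of $n$ edges and a shorter remainder, we get
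\[
\eta_{\cQ}(\tau)\le
\Big(\sum_{j\ge0}\eta_{\cQ_n}(\tau)^j\Big)
\Big(\sum_{j=0}^{n-1}\eta_{\cE}(\tau)^j\Big)<\infty .
\]

Finally, deleting the initial $a$ of each loop shows that $\eta_{\cC}\le\eta_{\cQ}$. Thus $\eta_{\cC}$ is continuous on $[\tau,\infty)$. It exceeds $1$ on $[\tau,h)$, so $\eta_{\cC}(h)=1$.
\end{proof}

Give each loop $c$ the weight $\mu_c=e^{-h\ell(c)}$. By Lemma \ref{gap},
\[
\sum_{c\in\cC}\mu_c=1
\qquad\text{and}\qquad
m:=\sum_{c\in\cC}\mu_c\,\ell(c)<\infty .
\]

\section{The renewal equation}

Fix non-empty sets $I,J\subset\cE$.

\begin{definition}
Among the paths counted by $N_{I,J}(R)$, let $A(R)$ be the number which contain $a$, and $B(R)$ the number which contain $a$ exactly once. For $R\in\mathbb R$, put $u(R)=e^{-hR}A(R)$ and $b(R)=e^{-hR}B(R)$.
\end{definition}

These functions vanish for $R\le0$. A path counted by $B$ has the form $qaq'$ with $q,q'\in\cQ$, so $B(R)\le\eta_{\cQ}(\tau)^2e^{\tau R}$. Hence $b$ is integrable and tends to $0$. Since $A$ is non-decreasing,
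\begin{equation}\label{mono}
u(R+t)\ge e^{-ht}u(R)\qquad(t\ge0).
\end{equation}

If a path contains $a$ at least twice, we may delete the loop which begins at its first $a$. This does not change its first or last edge. Conversely, any loop can be inserted just before the first $a$ of a path. Therefore $A(R)=B(R)+\sum_{c}A(R-\ell(c))$, that is,
\begin{equation}\label{renewal}
u(R)=b(R)+\sum_{c\in\cC}\mu_c\,u(R-\ell(c)).
\end{equation}
Integrating over $(-\infty,R]$ and using $\sum_c\mu_c=1$, we obtain
\begin{equation}\label{integrated}
\sum_{c\in\cC}\mu_c\int_0^{\ell(c)}u(R-t)\,dt=\int_0^Rb(t)\,dt .
\end{equation}

\begin{lemma}\label{bounded}
The function $u$ is bounded.
\end{lemma}

\begin{proof}
Fix a loop $c$. By \eqref{mono}, $u\ge\mu_cu(R)$ on $[R,R+\ell(c)]$. Evaluating \eqref{integrated} at $R+\ell(c)$ and keeping only the term for $c$ gives $\mu_c^2\,\ell(c)\,u(R)\le\int_0^\infty b$.
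\end{proof}

\begin{lemma}\label{slow}
For every real $t$, we have $u(R)-u(R-t)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
First let $t=\ell(c_0)$ for a loop $c_0$, and put $w(R)=\pm(u(R)-u(R-t))$ with either sign. The function $w$ is bounded, and \eqref{renewal} gives
\[
w(R)=\mu_{c_0}w(R-t)+\sum_{c\ne c_0}\mu_c\,w(R-\ell(c))+o(1).
\]
Let $M=\limsup_{R\to\infty}w(R)$, and take $R_n\to\infty$ with $w(R_n)\to M$. By Fatou's lemma, the sum over $c\ne c_0$ has upper limit at most $(1-\mu_{c_0})M$. Hence $\liminf_n w(R_n-t)\ge M$, and so $w(R_n-t)\to M$. Repeating the argument, $w(R_n-jt)\to M$ for each $j\ge0$. The sum of these terms over $0\le j<k$ telescopes, so $k|M|\le\sup u$ for every $k$. Thus $M=0$ for both signs, which proves the lemma for this $t$.

The numbers $t$ for which the lemma holds form a group, which therefore contains $\Lambda$. Given any $t$ and any $\epsilon>0$, use Lemma \ref{dense} to choose $t',t''\in\Lambda$ with $t-\epsilon<t'\le t\le t''<t+\epsilon$. By \eqref{mono},
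\[
e^{-h\epsilon}u(R-t'')\le u(R-t)\le e^{h\epsilon}u(R-t').
\]
Hence $\limsup_{R\to\infty}|u(R)-u(R-t)|\le(e^{h\epsilon}-1)\sup u$. Now let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorems \ref{graph} and \ref{words}}

Subtracting \eqref{integrated} from $m\,u(R)$ gives
\[
m\,u(R)-\int_0^Rb(t)\,dt=\sum_{c\in\cC}\mu_c\int_0^{\ell(c)}\big(u(R)-u(R-t)\big)\,dt .
\]
By Lemmas \ref{bounded} and \ref{slow}, the integrand on the right is bounded and tends to $0$. The total mass is $m<\infty$, so dominated convergence yields
\[
\lim_{R\to\infty}u(R)=C_{I,J}:=\frac1m\int_0^\infty b(t)\,dt .
\]
By (H2), some path from $I$ to $J$ contains $a$, and after deleting loops it contains $a$ exactly once. Hence $C_{I,J}>0$. The paths which avoid $a$ contribute at most $\eta_{\cQ}(\tau)e^{\tau R}=o(e^{hR})$ to $N_{I,J}(R)$. This proves Theorem \ref{words}.

For Theorem \ref{graph}, take $I=\{e:i(e)=x\}$ and $J=\cE$. There are at least two edges by (H3), so every edge has a successor by (H2). As $x$ is an endpoint of some edge, $I$ is non-empty. Thus $N_{\cG}(x,R)\sim C_{I,J}e^{hR}$, which also shows that $h$ is the volume entropy. \qed

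\section{Translation surfaces}

We now apply Theorem \ref{words} with saddle connections as the edges.

\begin{definition}
A translation surface is a closed connected surface $X$ with a finite set $\Sigma$ of singularities and an atlas on $X\setminus\Sigma$ whose transition maps are translations of $\mathbb C$. Each $x\in\Sigma$ is a cone point of the flat metric, of angle $2\pi(k(x)+1)$ for an integer $k(x)\ge1$.
\end{definition}

As in \cite{CP,CP2}, we take $\Sigma\ne\emptyset$. We put $k(x)=0$ for $x\notin\Sigma$. The directions at $x$ form a circle of length $2\pi(k(x)+1)$, and $\angle$ denotes distance in this circle. When measuring angles we identify a segment with its initial direction. A \emph{geodesic} is a locally shortest arc. It consists of straight segments which meet at singularities at angles of at least $\pi$.

We use the following standard facts. The first two hold because the universal cover $\widetilde X$ is a CAT(0) space \cite[Chapters II.1--II.5]{BH}.
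\begin{itemize}
\item Every arc is homotopic, with fixed endpoints, to a unique geodesic. This is the only shortest arc in its class.
\item The distance between two constant speed geodesics $[0,1]\to\widetilde X$ is a convex function of the parameter.
\item The holonomy $\hol(\gamma)=\int_\gamma dz$ of an arc is additive, depends only on its homotopy class, and satisfies $|\hol(\gamma)|\le\ell(\gamma)$.
\end{itemize}

For $x\in X$, let $\cS_x$ be the set of straight segments of positive length from $x$ to $\Sigma$ with no singularity in their interior. The elements of $\cS=\bigcup_{x\in\Sigma}\cS_x$ are the oriented \emph{saddle connections}. Write $i(s)$ and $t(s)$ for the endpoints of $s$, and $\bar s$ for its reverse.

\begin{definition}
For $s,s'\in\cS$, write $s\to s'$ if $t(s)=i(s')$ and $\angle(\bar s,s')\ge\pi$.
\end{definition}

The paths for this relation are exactly the geodesics of positive length between singularities. Let $N_X(x,y,R)$ count the geodesics from $x$ to $y$ with length in $(0,R]$. Let $V(x,R)$ be the area of the ball of radius $R$ in $\widetilde X$ about a lift $\tilde x$ of $x$. The next formula is a restatement of one in \cite{CP}.

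\begin{lemma}\label{volume}
For $x\in X$ and $R>0$,
\[
V(x,R)=\pi(k(x)+1)R^2+2\pi\sum_{y\in\Sigma}k(y)\int_0^\infty r\,N_X(x,y,R-r)\,dr .
\]
\end{lemma}

\begin{proof}
Each point of the ball is the end of a unique geodesic from $\tilde x$. Sort the points by the part $p$ of this geodesic which ends at its last interior singularity, lying over $y$ say. The remaining straight segment has length at most $R-\ell(p)$, and its direction ranges over an arc of length $2\pi k(y)$. Only countably many directions lead to a singularity. In polar coordinates, these points therefore have area $2\pi k(y)\int_0^{R-\ell(p)}r\,dr$. In the same way, the geodesics with no interior singularity contribute $\pi(k(x)+1)R^2$.
\end{proof}

It remains to check the hypotheses. They are known: (H1) follows from Masur's quadratic bound \cite{masur}, (H2) is due to Dankwart \cite{dankwart}, and (H3) is in \cite{CP} (see also \cite{ricks}). We give direct proofs, starting from another known fact \cite{vorobets}.

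\begin{lemma}\label{directions}
At each singularity, the directions of saddle connections are dense.
\end{lemma}

\begin{proof}
Otherwise the rays in some open interval of directions never meet $\Sigma$ again. They define a local isometry from an infinite open Euclidean sector into $X\setminus\Sigma$. The sector contains a disc of radius greater than $\diam X$. This is impossible, because the image of its centre is joined to $\Sigma$ by a straight segment of length at most $\diam X$.
\end{proof}

\begin{prop}\label{hyp}
For each $x\in X$, the number of segments in $\cS_x$ of length at most $n$ is bounded by a polynomial in $n$. Moreover, $(\cS,\to,\ell)$ satisfies (H1)--(H3).
\end{prop}

\begin{proof}
\emph{The polynomial bound and (H1).} Cut a segment $s\in\cS_x$ of length at most $n$ into $n$ equal pieces, and join each cut point to $x$ by a shortest arc. This writes $\hol(s)$ as a sum of the holonomies of $n$ arcs from $x$ to $\Sigma\cup\{x\}$, each of length at most $1+2\diam X$. Balls in $\widetilde X$ are compact, so such arcs lie in a finite number $\kappa$ of homotopy classes. Hence $\hol(s)$ takes at most $(n+1)^\kappa$ values. Each value comes from at most $k(x)+1$ segments. This proves the bound, and (H1) follows.

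\medskip\noindent
\emph{(H2).} It suffices to find a path from $s$ to $s'$ when $t(s)=i(s')=y$. In general we can then join $t(s)$ to $i(s')$ by a geodesic and apply this case at both of its ends.

Let $L\ge4\pi$ be the cone angle at $y$, and measure directions from $\bar s$. As $\theta$ ranges over $(\pi,L-\pi)$, the directions $\theta\pm\pi$ cover $(0,L-2\pi)\cup(2\pi,L)$, which omits at most two points of the circle. So there are directions $\theta$ and $\theta'=\theta\pm\pi$ with
\[
\angle(\bar s,\theta)>\pi\qquad\text{and}\qquad\angle(\theta',s')>\pi .
\]
Fix $\rho>0$ such that the ball of radius $2\rho$ about $y$ is a cone. For $0<\delta<\rho/2$, let $H$ be the open half-disc of radius $\delta$ at $y$ between $\theta$ and $\theta'$. The straight line flow parallel to $\theta$ is defined almost everywhere and preserves area. By Poincar\'e recurrence, it has an orbit segment $\gamma$ of length at least $2\rho$ with both ends in $H$.

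Lift $\gamma$ to $\widetilde X$, and let $p$ be the geodesic joining the two lifts of $y$ which lie within $\delta$ of its ends. By convexity, every point of $\gamma$ is within $\delta$ of $p$. Hence $p$ passes within $2\delta$ of the point at distance $\rho$ from its start in direction $\theta$. Likewise, it passes within $2\delta$ of the point at distance $\rho$ from its end in direction $\theta'$. So the initial directions of $p$ and of its reverse tend to $\theta$ and $\theta'$ as $\delta\to0$. For small $\delta$, projecting to $X$ gives a path $sps'$.

\medskip\noindent
\emph{(H3).} The first step is an argument which Cantrell \cite[Section 2]{cantrell} applies to the number of edges in a path. Suppose that all closed paths have length in $d\mathbb N$, and fix $a\in\cS$. For $s\in\cS$, take a path $p$ from $a$ to $s$ and put $\phi(s)=\ell(p)-\ell(s)\in\mathbb R/d\mathbb Z$. This does not depend on $p$, since by (H2) one word completes every such $p$ to a closed path. Clearly
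\[
s\to s'\quad\Longrightarrow\quad\phi(s')=\phi(s)+\ell(s).
\]
Suppose that $s'$ and $s''$ leave the same singularity with $\angle(s',s'')<\pi$. The directions within $\pi$ of one of them fill an arc of length less than $3\pi$. So by Lemma \ref{directions} they have a common predecessor, and $\phi(s')=\phi(s'')$. By Lemma \ref{directions} again, $\phi(s)$ depends only on $i(s)$, say $\phi(s)=\psi(i(s))$. Every $s$ has a successor, so $\ell(s)\equiv\psi(t(s))-\psi(i(s))$. Thus any two chains of saddle connections with the same endpoints, geodesic or not, have the same length modulo $d$.

Now fix $s$. By Lemma \ref{directions}, some $s'$ leaves $t(s)$ with $\angle(\bar s,s')=\pi-\epsilon$, where $0<\epsilon<\pi/2$ and $\ell(s)(1-\cos\epsilon)<d$. The chain $ss'$ is not a geodesic, so the geodesic $p$ homotopic to it satisfies
\[
\ell(s)+\ell(s')>\ell(p)\ge|\hol(s)+\hol(s')|\ge\ell(s)\cos\epsilon+\ell(s').
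\]
Hence $0<\ell(ss')-\ell(p)<d$, a contradiction.
\end{proof}

Let $h>0$ be the exponent which Theorem \ref{words} gives for $(\cS,\to,\ell)$.

\begin{thm}[Colognese--Pollicott]\label{surface}
For all $x\in X$ and $y\in\Sigma$, there are constants $C(x)>0$ and $D(x,y)>0$ such that
\[
V(x,R)\sim C(x)\,e^{hR}\qquad\text{and}\qquad N_X(x,y,R)\sim D(x,y)\,e^{hR}
\]
as $R\to\infty$. In particular, $h$ is the volume entropy of $X$.
\end{thm}

\begin{proof}
Let $J=\{s\in\cS:t(s)=y\}$. If $x\in\Sigma$, the second formula is Theorem \ref{words} with $I=\cS_x$.

If $x\notin\Sigma$, sort the geodesics by their first segment $g\in\cS_x$. Let $I(g)$ be the set of saddle connections which continue $g$ as a geodesic; it is non-empty by Lemma \ref{directions}. Then $N_X(x,y,R)$ equals $\sum_gN_{I(g),J}(R-\ell(g))$ plus the number of geodesics with only one segment, which grows at most polynomially. Since $N_{I(g),J}\le N_{\cS,\cS}$, the term for $g$ is at most a fixed multiple of $e^{hR}e^{-h\ell(g)}$. By Proposition \ref{hyp} and dominated convergence, the second formula holds with $D(x,y)=\sum_gC_{I(g),J}\,e^{-h\ell(g)}$.

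Finally, $e^{-hR}N_X(x,y,R-r)$ is at most a fixed multiple of $e^{-hr}$, and it tends to $D(x,y)e^{-hr}$. Dominated convergence in Lemma \ref{volume} gives the first formula, with
\[
C(x)=\frac{2\pi}{h^2}\sum_{y\in\Sigma}k(y)D(x,y).\qedhere
\]
\end{proof}

\begin{rem}
We end with two comments on the scope of the method.
\begin{enumerate}
\item The circle of radius $R$ about $\tilde x$ has length
\[
2\pi(k(x)+1)R+2\pi\sum_{y\in\Sigma}k(y)\int_0^\infty N_X(x,y,R-r)\,dr ,
\]
by the decomposition in Lemma \ref{volume}. This is asymptotic to $hC(x)e^{hR}$, which recovers \cite[Theorem A]{CP2}.
\item The approach of \cite{CP} also continues the Laplace transform of the counting function meromorphically to $\operatorname{Re}z>0$. The proof above neither uses nor gives this continuation.
\end{enumerate}
\end{rem}

\end{document}
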